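\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tp}{\mathsf{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{On Widom type spectral asymptotics\\ for sets with fractal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A counterpart of Widom's formula is proved for space-frequency localization operators in any dimension, when one or both sets have a self-similar fractal boundary. The method of N.~Rastegaev for tensor products with almost regular spectra is carried over to this non-commutative problem. The coefficient is almost periodic in the logarithm of the scale and becomes constant for incommensurable periods. The eigenvalue density is never that of the smooth case. As an application, the entanglement entropy of free fermions is found asymptotically for these sets, and its exact order is found in the whole fractal class of D.~Gioev and I.~Klich.
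\end{abstract}

\section{Introduction}

Let $E$ and $F$ be bounded measurable subsets of $\R^d$, $d\ge1$. We write $Q_E$ for multiplication by $\one_E$ in $L_2(\R^d)$ and $P_F$ for the Fourier multiplier with symbol $\one_F$. The localization operator $T(E,F)=Q_EP_FQ_E$ is of trace class, and its spectrum lies in $[0,1]$. Put
$$
\Phi_f(E,F)=\tr f(T(E,F)),\qquad f_q(t)=(t(1-t))^q .
$$
Here $f$ is a \emph{test function}: a real continuous function on $[0,1]$ such that $|f|\le Cf_q$ for some $q\in(0,1]$.

Given sets $\Omega$ and $\Gamma$, the problem is to find the asymptotics of $\Phi_f(L\Omega,\Gamma)$ as $L\to\infty$. It describes the eigenvalues in the transition region between $0$ and $1$. The problem arises in signal analysis and in the theory of free fermions with Fermi sea $\Gamma$. In the latter, $f_1$ gives the variance $V(L)$ of the number of particles in $L\Omega$, and $-t\ln t-(1-t)\ln(1-t)$ gives the entanglement entropy $S(L)$.

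For piecewise smooth boundaries the answer is Widom's formula
\begin{equation}\label{widom}
\Phi_f(L\Omega,\Gamma)=L^{d-1}\ln L\,\Big(c(\partial\Omega,\partial\Gamma)\int_0^1\frac{f(t)\,dt}{t(1-t)}+o(1)\Big).
\end{equation}
It was proved for $d=1$ in \cite{LW}, conjectured in general in \cite{W}, and established in \cite{S1,S2}. The entropies were treated in \cite{LSS}.

Gioev and Klich \cite{G,GK} considered the problem for fractal boundaries. Let $\omega_E(h)=|E\setminus(E+h)|$, and let $(E)_\delta$ be the closed $\delta$-neighbourhood of $E$. For $0<a\le1$ we use two classes of bounded measurable sets:
$$
\cB_a:\ \ \omega_E(h)\le C|h|^a;\qquad\qquad \cM_a:\ \ |(\partial E)_\delta|\le C\delta^a\ \text{ for }\delta\le1 .
$$
The first is the class of \cite{G,GK}, and it contains the second. For $L\ge1$ set
$$
\Lambda_{a,b}(L)=L^{d-\min\{a,b\}}\quad(a\ne b),\qquad \Lambda_{a,a}(L)=L^{d-a}(1+\ln L).
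$$
The roles of the two sets are symmetric, so we assume throughout that
$$
0<\beta\le\wt\beta\le1,\quad \beta<1,\qquad\text{and write}\quad D=d-\beta,\quad \Lambda=\Lambda_{\beta,\wt\beta}.
$$
It is shown in \cite{G,GK} that $V\asymp\Lambda$ when $\omega_\Omega(h)\asymp|h|^\beta$ and $\omega_\Gamma(h)\asymp|h|^{\wt\beta}$. This bounds $S$ from below. The upper bounds obtained by comparing $S$ with $V$ (in the lattice model, see \cite{FHM,GK}) lose a factor $\ln L$. Two questions thus arise: what is the true order of the entropy, and what replaces \eqref{widom}? Recent work gives upper estimates for the transition region under weak assumptions on the boundaries \cite{MRS,KL}, and asymptotics of quadratic (Kuznecov) sums for self-similar domains \cite{HX}. To our knowledge, no asymptotic formula for the entropy has been proved for any fractal boundary. We answer the first question in the whole class of Gioev and Klich, and the second for self-similar boundaries.

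The method comes from the paper of Rastegaev \cite{R}, which extends \cite{KNN}. There the counting function of a tensor product is written as an almost Mellin convolution of two powers with log-periodic factors. If the exponents differ, one factor dominates. If they coincide, a logarithm appears and the periodic factors are convolved, so they average out when the periods are incommensurable. The operator $T(L\Omega,\Gamma)$ is not a tensor product. Our main step (Lemma~\ref{twocuts}) shows that its traces have the same convolution structure nevertheless. In the simplest case
\begin{equation}\label{tensor}
\Phi_f(L\Omega,\Gamma)=\sum_{w,v}z(L\,r_w\wt r_v),
\end{equation}
where $r_w$ and $\wt r_v$ run over the scaling ratios of the pieces of the two sets, and $z$ is of lower order. The numbers $r_w\wt r_v$ form the spectrum of a tensor product.

The estimates and definitions that we need are collected in \S2. In \S3 we study convolutions on the group of similarities, since the pieces may be rotated. In \S4 we prove an upper bound for arbitrary fractal sets, and then the asymptotic formulas. These split into the following cases.
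\begin{enumerate}
\item $\wt\beta>\beta$. Only $\Omega$ has to be self-similar, and
$$\Phi_f(L\Omega,\Gamma)=L^{D}\big(s_f(\ln L)+o(1)\big).$$
\item $\wt\beta=\beta$. Both sets are self-similar, and
$$\Phi_f(L\Omega,\Gamma)=L^{D}\ln L\,\big(s_f(\ln L)+o(1)\big).$$
\begin{enumerate}
\item If the sets have a common period, $s_f$ is periodic and may be non-constant.
\item If their periods are incommensurable, $s_f$ is constant.
\end{enumerate}
\end{enumerate}
In all cases $s_f$ is almost periodic and $s_f(\tau)=\int f\,d\nu_\tau$, where the measure $\nu_\tau$ is never a positive multiple of $dt/(t(1-t))$. The entropy is the subject of \S5.

The letters $C$ and $c$ stand for positive constants that may change from line to line. They may depend on the sets and on $f$, but never on $L$.

\section{Auxiliary facts about localization operators and fractal sets}

Let $\cG$ be the group of matrices $M=LR$ with $L=\|M\|>0$ and $R\in O(d)$. The Fourier transform is unitary, $P[b]$ is the multiplier with symbol $b$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The usual unitary equivalences give
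\begin{equation}\label{sym}
\Phi_f(E,F)=\Phi_f(F,E),\qquad \Phi_f(ME+x,F+\xi)=\Phi_f(E,M^\tp F).
\end{equation}
For real $b\in L_2\cap L_\infty$, integration of the squared kernel gives
\begin{equation}\label{HS}
\|Q_{ME}P[b]Q_{ME'}\|_2^2=\frac{L^d}{(2\pi)^d}\int|\widehat b(h)|^2\,|E\cap(E'+M^{-1}h)|\,dh .
\end{equation}
In particular, $\|Q_EP_F\|_2^2=(2\pi)^{-d}|E||F|$, and
\begin{equation}\label{var}
\begin{gathered}
V(L)=\|(I-Q_{L\Omega})P_\Gamma Q_{L\Omega}\|_2^2=\frac{L^d}{(2\pi)^d}\int|\widehat\one_\Gamma(h)|^2\omega_\Omega(h/L)\,dh,\\
\omega_F(k)=\int(1-\cos k\cdot h)\,|\widehat\one_F(h)|^2\,dh .
\end{gathered}
\end{equation}
We call a pair $\Omega\in\cB_\beta$, $\Gamma\in\cB_{\wt\beta}$ \emph{non-degenerate} if $|\Gamma|>0$ and $\omega_\Omega(h)\ge c|h|^\beta$ for small $h$, and if, in the case $\wt\beta=\beta$, the same lower bound holds for $\omega_\Gamma$. The next proposition is essentially contained in \cite{G,GK}.

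\begin{proposition}\label{gioev} Let $F\in\cB_b$, $M\in\cG$ and $L=\|M\|\ge1$.
\begin{enumerate}
\item $\int_{|h|>\rho}|\widehat\one_F|^2\,dh\le C\rho^{-b}$ for all $\rho>0$.
\item If $|E\cap(E'+u)|\le C\min\{1,|u|^a\}$, then $\|Q_{ME}P_FQ_{ME'}\|_2^2\le C\Lambda_{a,b}(L)$. In particular, $|\Phi_f(ME,F)|\le C\Lambda_{a,b}(L)$ if $E\in\cB_a$ and $f$ is a polynomial test function.
\item For a non-degenerate pair, $V(L)\ge c\Lambda(L)$ for large $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
For part 1, average the second formula of \eqref{var} over $|k|\le1/\rho$. For part 2, split \eqref{HS} into the ball $|h|\le1$, dyadic shells up to $|h|=L$, and the rest. If $\wt\beta>\beta$, part 3 follows by restricting the first integral in \eqref{var} to a fixed ball.

Let $\wt\beta=\beta$ and $|k|=1/\rho$ with $\rho$ large. By part 1, the regions $|h|\le\rho/K$ and $|h|>K\rho$ contribute at most $C(K^{\beta-2}+K^{-\beta})\rho^{-\beta}$ to $\omega_\Gamma(k)$. So for a large fixed $K$ the integral of $|\widehat\one_\Gamma|^2$ over the remaining shell is at least $c\rho^{-\beta}$. The ball $|h|\le cL$ contains at least $c\ln L$ disjoint shells of this kind, and each contributes at least $cL^D$ to $V(L)$.
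\end{proof}

\begin{proposition}[\cite{KRD}]\label{krd}
Let $t_n$ be the eigenvalues of $T(E,F)$ for two intervals of $\R$ with $|E||F|=\lambda$. For $0<\eps<1/2$, with an absolute constant $C$,
$$\#\{n:\eps<t_n<1-\eps\}\le C\ln(2+\lambda)\ln(2/\eps).$$
\end{proposition}

All cubes below have sides parallel to the axes.

\begin{lemma}\label{cubes}
Let $E$ and $F$ be contained in cubes whose side lengths have product $\lambda$. Let $0<q\le1$ and $\mu=q^{-1}\ln(2+\lambda)$. Then
$$
\Phi_{f_q}(E,F)\le C(d)(\lambda+\mu)^d,\qquad\text{and}\quad \Phi_{f_q}(E,F)\le C(d,q)\lambda^{dq}\ \text{ if }\lambda\le1 .
$$
If $E$ and $F$ are the cubes themselves, then $\Phi_{f_q}(E,F)\le C(d)\mu(\lambda+\mu)^{d-1}$.
\end{lemma}
\begin{proof}
Integrating the bound of Proposition~\ref{krd} against $q\eps^{q-1}d\eps$ gives $\sum f_q(t_n)\le C\mu$. Since $t^q\le2t+2f_q(t)$ and $\sum t_n=\lambda/2\pi$, we get $\sum t_n^q\le C(\lambda+\mu)$. The $t_n$ are the squared singular values of the kernel $(\lambda/2\pi)^{1/2}e^{i\lambda xy}$ on $[0,1]^2$. For $\lambda\le1$ its Taylor expansion gives $t_{n+1}\le\lambda/(n!)^2$, so $\sum t_n^q\le C(q)\lambda^q$.

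For cubes the eigenvalues are the products $t=t_{n_1}\cdots t_{n_d}$. Passing to subsets does not increase the singular values of $Q_EP_F$. As $f_q(t)\le t^q$, the first two estimates follow. The third follows from $f_q(t)\le\sum_if_q(t_{n_i})\prod_{j\ne i}t_{n_j}^q$.
\end{proof}

We now describe the self-similar sets. A finite family of bounded measurable sets $E_i$ is \emph{$\gamma$-thin} if
$$|E_i\cap(E_j)_\delta|\le C\delta^\gamma\qquad(i\ne j,\ \ \delta>0).$$
Such sets are disjoint up to null sets. For instance, sets lying in disjoint polyhedra form a $1$-thin family.

Let $S_1,\dots,S_N$ be contracting similarities of $\R^d$ with linear parts $M_i$ and ratios $r_i$, and let $\sum r_i^D=1$. For a finite word $w$, possibly empty, let $S_w$ be the corresponding composition and $r_w$ its ratio. Fix $\gamma\in(\beta,1]$ and a set $G\in\cM_\gamma$. We call
$$A=\bigcup_wS_wG=G\cup S_1A\cup\dots\cup S_NA$$
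a \emph{block} if the family $G,S_1A,\dots,S_NA$ is $\gamma$-thin. A set $\Omega$ has a \emph{self-similar boundary of dimension $D$} if it is the union of a $\gamma$-thin family consisting of a set $G_0\in\cM_\gamma$, possibly empty, and finitely many similar copies $U_aA$ of a block. The Koch snowflake is such a set (Example~\ref{koch}).

Let $\cH$ be the closed subgroup of $\cG$ generated by the $M_i$. The \emph{group of periods} of $\Omega$ is
$$\Pi=\{\tau\in\R:\ e^\tau I\in\cH\}.$$
Suppose that the orthogonal parts of the $M_i$ generate a finite group. Then $\Pi=\R$ in the non-lattice case, that is, when the $\ln r_i$ generate a dense subgroup of $\R$. Otherwise $\Pi$ is an infinite cyclic group whose generator is commensurable with the $\ln r_i$. Objects attached to $\Gamma$ will carry a tilde.

\begin{lemma}\label{mink}
Blocks, and hence sets with a self-similar boundary of dimension $D$, belong to $\cM_\beta$.
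\end{lemma}
\begin{proof}
Let $\delta<1$. The minimal words with $r_w\le\delta$ satisfy $\sum r_w^D=1$, so there are at most $C\delta^{-D}$ of them. Likewise, at most $C2^{kD}$ words have $2^{-k-1}<r_w\le2^{-k}$. The block is the union of the sets $S_wG$ with $r_w>\delta$ and the sets $S_wA$ over the minimal words. Hence
$$
|(\partial A)_\delta|\le C\sum_{r_w>\delta}r_w^d(\delta/r_w)^\gamma+C\delta^{d-D}\le C\delta^\beta .\qedhere
$$
\end{proof}

\section{Preliminary facts about Mellin convolutions on the similarity group}

We give $\cG$ the bi-invariant metric $|\ln(L/L')|+\|R-R'\|$. Its closed subgroups are then unimodular. Normalize the Haar measure $dH$ on $\cH$ so that $\{r<\|H\|\le1\}$ has measure $\ln(1/r)$ whenever $r<1$ is the norm of an element of $\cH$. For two systems of the same dimension $D$, define the commuting averaging operators
$$
\cP\Psi(M)=\sum_ir_i^D\,\Psi(MM_i),\qquad \wt\cP\Psi(M)=\sum_j\wt r_j^{\,D}\,\Psi(\wt M_j^\tp M),
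$$
and put $\varkappa=\sum r_i^D\ln(1/r_i)$, $\wt\varkappa=\sum\wt r_j^{\,D}\ln(1/\wt r_j)$. These are the transition operators of two random walks on $\cG$. Each step lowers $\ln\|M\|$ by at least a fixed amount. Thus
\begin{equation}\label{visits}
\text{on any path, $\ln\|M\|$ visits each unit interval at most $C$ times.}
\end{equation}

The use of renewal equations for self-similar sets is classical, see \cite{La,LV}. The first lemma is a form of the renewal theorem for similarity groups, cf.\ \cite{BDGHU}. We include a short proof. Limits as $\|M\|\to\infty$ are uniform in the orthogonal part of $M$.

\begin{lemma}\label{renewal}
Let $\Psi$ be a real continuous function on $\cG$, let $\zeta=(I-\cP)\Psi$, and let $\eps>0$. Suppose that $\Psi(M)=O(\|M\|^\eps)$ as $\|M\|\to0$ and $\zeta(M)=O(\|M\|^{-\eps})$ as $\|M\|\to\infty$. Then $\Psi$ is bounded, and
$$
\Psi(M)=g(M)+o(1),\quad\|M\|\to\infty,\qquad\text{where}\quad g(M)=\frac1\varkappa\int_{\cH}\zeta(MH)\,dH .
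$$
The function $g$ is continuous, and $g(MH)=g(M)$ for $H\in\cH$.
\end{lemma}
\begin{proof}
The function $\zeta$ is continuous and $|\zeta(M)|\le Ce^{-\eps|\ln\|M\||}$. This gives the stated properties of $g$. Since $\cP^n\Psi\to0$ pointwise, $\Psi=\sum_{n\ge0}\cP^n\zeta$. By \eqref{visits}, $\Psi$ is bounded and uniformly continuous.

We have the identity
\begin{equation}\label{energy}
\sum_ir_i^D\big(\Psi(MM_i)-\Psi(M)\big)^2=\big(\cP(\Psi^2)-\Psi^2+2\Psi\zeta\big)(M).
\end{equation}
Integrate it over $\{\|M\|\le\rho\}$ with respect to the Haar measure of $\cG$. By invariance, the integral of $\cP(\Psi^2)-\Psi^2$ is non-positive. Hence the left side is integrable over $\cG$. Being uniformly continuous, it tends to zero as $\|M\|\to\infty$. The elements $H$ for which $\Psi(MH)-\Psi(M)\to0$ form a closed group, which therefore contains $\cH$.

Finally, integrate $\zeta=\Psi-\cP\Psi$ along the coset $M\cH$. By dominated convergence,
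$$
\int_{\|H\|\le1}\zeta(MH)\,dH=\sum_ir_i^D\int_{r_i<\|H\|\le1}\Psi(MH)\,dH=\varkappa\Psi(M)+o(1).
$$
The integral of $\zeta(MH)$ over $\|H\|>1$ is $O(\|M\|^{-\eps})$.
\end{proof}

The quotient $\cG/\cH$ is compact. So if $g$ is continuous and right $\cH$-invariant, the functions $g(e^\tau\cdot)$, $\tau\in\R$, are precompact in the uniform norm by the Arzel\`a--Ascoli theorem. Thus $\tau\mapsto g(e^\tau M)$ is almost periodic in the sense of Bohr, and every element of $\Pi$ is a period of it.

The next lemma plays the role of the lemmas on coinciding and incommensurable periods in \cite[\S3]{R}.

\begin{lemma}\label{double}
Let $\Psi$ be real and continuous, with $\Psi(M)=O(\|M\|^\eps)$ as $\|M\|\to0$. Suppose that $\zeta=(I-\cP)(I-\wt\cP)\Psi$ is $O(\|M\|^{-\eps})$ as $\|M\|\to\infty$. Then
$$
\Psi(M)=\ln\|M\|\,\big(g^*(M)+o(1)\big),\quad\|M\|\to\infty,\qquad g^*=\frac1{\wt\varkappa}\lim_{n\to\infty}\frac1n\sum_{k<n}\wt\cP^kg ,
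$$
with $g$ defined from $\zeta$ as in Lemma~\ref{renewal}. The function $g^*$ is continuous and right $\cH$-invariant, and $g^*(e^\tau M)=g^*(M)$ for $\tau\in\Pi+\wt\Pi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{renewal}, $\Psi_1=(I-\wt\cP)\Psi$ is bounded and equals $g+o(1)$. Let $Y_n$ be the product of $n$ independent matrices, each equal to $\wt M_j^\tp$ with probability $\wt r_j^{\,D}$, new factors being added on the left. Then $\Psi(M)=\mathbf E\sum_{n\ge0}\Psi_1(Y_nM)$.

Let $L=\|M\|$, and let $\sigma$ be the first $n$ with $\|Y_nM\|<1$. By \eqref{visits}, on every path the terms with $n\ge\sigma$ sum to $O(1)$, and replacing $\Psi_1$ by $g$ in the other terms costs $o(\ln L)$. Also $\sigma\le C\ln L$ for $L\ge2$, and $\sigma/\ln L\to1/\wt\varkappa$ by the law of large numbers. Hence
$$
\Psi(M)=\sum_{k<\wt\varkappa^{-1}\ln L}\wt\cP^kg(M)+o(\ln L).
$$
The functions $\wt\cP^kg$ are uniformly bounded and equicontinuous on $\cG/\cH$. By the mean ergodic theorem \cite[\S2.1]{K}, their precompact sequence of Ces\`aro means converges uniformly, and $\wt\cP g^*=g^*$.

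The space $\cG/\cH$ carries a $\cG$-invariant probability measure of full support. Integrating the analogue of \eqref{energy} for $\wt\cP$ and $g^*$ against this measure gives $g^*(\wt M_j^\tp M)=g^*(M)$ for all $j$. So $g^*$ is invariant on the left under the transpose of $\wt\cH$, and in particular under $e^\tau I$ for $\tau\in\wt\Pi$.
\end{proof}

\section{Spectral asymptotics of localization operators}

We begin with an upper bound that needs no self-similarity. It rests on the familiar subadditivity of entropy-like traces.

\begin{lemma}\label{subadd}
Let $0<q\le1$, and let $E_1,E_2,F$ be bounded. If $E$ is the disjoint union of $E_1$ and $E_2$, or if $E_2\subset E_1$ and $E=E_1\setminus E_2$, then
$$\Phi_{f_q}(E,F)\le\Phi_{f_q}(E_1,F)+\Phi_{f_q}(E_2,F).$$
The same holds in the second argument.
\end{lemma}
\begin{proof}
For a set $E$ that is bounded or has a bounded complement, let $T_E$ be the compression of $P_F$ to $L_2(E)$. The operator $B=Q_{E^c}P_FQ_E$ is compact, $B^*B=T_E-T_E^2$ and $BB^*=T_{E^c}-T_{E^c}^2$. Hence $T_E$ has an orthonormal eigenbasis, and $\tr f_q(T_E)=\tr f_q(T_{E^c})$.

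For a disjoint union, combine the eigenbases of $T_{E_1}$ and $T_{E_2}$ into a basis $(e_n)$ of $L_2(E)$. Since $f_q$ is concave, $\langle f_q(T_E)e_n,e_n\rangle\le f_q(\langle P_Fe_n,e_n\rangle)$. Summation gives the claim. For a difference, apply this argument to $E^c=E_1^c\cup E_2$. The last statement follows from \eqref{sym}.
\end{proof}

\begin{theorem}\label{order}
\begin{enumerate}
\item If $\Omega\in\cB_\beta$, $\Gamma\in\cB_{\wt\beta}$ and $1-\beta/d<q\le1$, then $\Phi_{f_q}(L\Omega,\Gamma)\le C(q)\Lambda(L)$ for $L\ge1$.
\item Let $\Omega\in\cM_\beta$, $\Gamma\in\cM_{\wt\beta}$, $0<q\le1$ and $\lambda_q=q^{-1}\ln(e/q)$. Then, with $C$ independent of $q$,
$$\Phi_{f_q}(L\Omega,\Gamma)\le C\lambda_q^{\beta}\,\Lambda(L),\qquad L\ge\lambda_q .$$
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\wt D=d-\wt\beta$. In both parts we use the elementary convolution estimate
\begin{equation}\label{conv}
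\sum_{j+k=n,\ j,k\ge0}2^{jD+k\wt D}\le C\Lambda(2^n).
\end{equation}

1. For $j\ge0$ let $\Omega_j$ be the union of the dyadic cubes of side $2^{-j}$ in which $\Omega$ has density greater than $1/2$, and let $\Omega_{-1}=\emptyset$. Since $\min\{x,1-x\}\le2x(1-x)$,
$$
|\Omega\,\triangle\,\Omega_j|\le2\cdot2^{jd}\int_{|h|\le\sqrt d\,2^{-j}}\omega_\Omega(h)\,dh\le C2^{-j\beta}.
$$
Thus $\Omega_j$ is obtained from $\Omega_{j-1}$ by adding or removing at most $C2^{jD}$ cubes of side $2^{-j}$. Define $\Gamma_j$ in the same way. Let $\psi(\lambda)$ be the value of $\Phi_{f_q}$ on two cubes whose sides have product $\lambda$. Lemma~\ref{subadd} and \eqref{conv} give
$$
\Phi_{f_q}(L\Omega_J,\Gamma_J)\le C\sum_{n\ge0}\Lambda(2^n)\,\psi(L2^{-n}).
$$
By Lemma~\ref{cubes}, $\psi(\lambda)\le C(q)\lambda^{d-1}\ln(2+\lambda)$ for $\lambda\ge1$, and $\psi(\lambda)\le C(q)\lambda^{dq}$ for $\lambda\le1$. As $d-1<D<dq$, the resulting bounds for the terms decay geometrically on both sides of $2^n=L$, and the sum is at most $C(q)\Lambda(L)$. Finally $Q_{L\Omega_J}P_{\Gamma_J}\to Q_{L\Omega}P_\Gamma$ in the Hilbert--Schmidt norm as $J\to\infty$. So the eigenvalues converge, and Fatou's lemma applies.

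2. At most $C2^{jD}$ dyadic cubes of side $2^{-j}$ meet $\partial\Omega$. Subdivide these cubes repeatedly and stop at level $J$. This represents $\Omega$ as a disjoint union of at most $C2^{jD}$ pieces of each level $j\le J$. The pieces of level $j<J$ are cubes of side $2^{-j}$, and those of level $J$ are subsets of cubes of side $2^{-J}$.

Choose $n_0\ge0$ with $\lambda_q\le L2^{-n_0}<2\lambda_q$. Decompose $\Gamma$ in this way with $J=n_0$. For each of its pieces of level $k$, decompose $\Omega$ with $J=n_0-k$. Consider a pair of pieces of levels $j$ and $k$, and put $l=n_0-j-k$. If $l>0$, both pieces are cubes. In Lemma~\ref{cubes} we have $\lambda\le2^{l+1}\lambda_q$ and $\mu\le C\lambda_q(1+l)$. So for every $l\ge0$ the pair contributes at most $C\lambda_q^d\,2^{l(d-1)}(1+l)$. By Lemma~\ref{subadd}, \eqref{conv} and $D>d-1$,
$$
\Phi_{f_q}(L\Omega,\Gamma)\le C\lambda_q^d\sum_{l=0}^{n_0}\Lambda(2^{n_0-l})2^{l(d-1)}(1+l)\le C\lambda_q^d\Lambda(2^{n_0})\le C\lambda_q^{d-D}\Lambda(L).\qedhere
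$$
\end{proof}

We next estimate the effect of cutting the sets into pieces. In the following two lemmas $f$ is a polynomial test function, $M\in\cG$ and $L=\|M\|\ge1$. By linearity we may take $f(t)=t-t^m$ with $m\ge2$. Then
\begin{equation}\label{poly}
\Phi_f(E,F)=(2\pi)^{-d}|E||F|-\tr(Q_EP_F)^m,
\end{equation}
and the first term is additive in each set.

\begin{lemma}\label{onecut}
Let $E$ be the union of a $\gamma$-thin family $(E_i)$, and let $F\in\cB_b$. Then
$$\Big|\Phi_f(ME,F)-\sum_i\Phi_f(ME_i,F)\Big|\le C\Lambda_{\gamma,b}(L).$$
By \eqref{sym}, the same holds with the roles of the two arguments exchanged.
\end{lemma}
\begin{proof}
Write $Q_i=Q_{ME_i}$. By \eqref{poly}, the difference is, up to sign, the sum of $\tr(X_1\cdots X_m)$ over the non-constant sequences $(i_1,\dots,i_m)$, where $X_l=Q_{i_l}P_FQ_{i_{l+1}}$ and $i_{m+1}=i_1$. A non-constant cyclic sequence has $i_l\ne i_{l+1}$ for at least two values of $l$. For these, $\|X_l\|_2^2\le C\Lambda_{\gamma,b}(L)$ by Proposition~\ref{gioev}. The other factors are contractions.
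\end{proof}

For $\gamma>b=\beta$ this error is $O(L^D)$, which is only a logarithm below the main term. When both sets are cut, the mixed difference gains a power.

\begin{lemma}\label{twocuts}
Let $E$ and $F$ be the unions of $\gamma$-thin families $(E_i)$ and $(F_j)$ of sets from $\cM_\beta$, where $\beta<\gamma\le1$. There is $\eps>0$ such that
$$
\Phi_f(ME,F)-\sum_i\Phi_f(ME_i,F)-\sum_j\Phi_f(ME,F_j)+\sum_{i,j}\Phi_f(ME_i,F_j)=O(L^{D-\eps}).
$$
\end{lemma}
\begin{proof}
We may assume that $L$ is large. Write $Q_i=Q_{ME_i}$ and $P_j=P_{F_j}$. By \eqref{poly} and inclusion--exclusion, it suffices to estimate
$$\tr(X_1\cdots X_m),\qquad X_l=Q_{i_l}P_{j_l}Q_{i_{l+1}},$$
when neither $(i_l)$ nor $(j_l)$ is constant. After a cyclic shift, $i_1\ne i_2$. Put
$$
\theta=\frac{\gamma-\beta}{4m},\qquad \delta=L^{\theta/2-1},\qquad K=L^\theta,\qquad Z_n=(\partial F_{j_1})_{\delta K^n}\quad(0\le n\le m).
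$$
Then $K\ge2$, $\delta K^m\le1$ and $|Z_n|\le C(\delta K^n)^\beta$.

\emph{Step 1: a change of the index $i$ confines the frequency to $Z_0$.} Let $b$ be the convolution of $\one_{F_{j_1}}$ with $\delta^{-d}\varphi(\cdot/\delta)$, where $\varphi$ is a smooth probability density supported in the unit ball. The function $b'=\one_{F_{j_1}}-b$ vanishes outside $Z_0$, and $|b'|\le1$. By \eqref{HS}, thinness and part 1 of Proposition~\ref{gioev},
$$
\|Q_{i_1}P[b]Q_{i_2}\|_2^2\le CL^{d-\gamma}\int\frac{|\widehat\one_{F_{j_1}}(h)|^2|h|^\gamma}{(1+\delta|h|)^2}\,dh\le CL^{d-\gamma}\delta^{\beta-\gamma}=CL^{D-\theta(\gamma-\beta)/2}.
$$
Some other factor $X_l$ has $i_l\ne i_{l+1}$, and so $\|X_l\|_2^2\le CL^D$. Therefore replacing $P_{j_1}$ by $P[b']$ in $X_1$ changes the trace by $O(L^{D-\theta(\gamma-\beta)/4})$.

Choose $k$ with $j_k\ne j_1$. The new trace equals $\tr(P[b']\,WP_{j_k}W')$, where
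$$W=Q_{i_2}P_{j_2}\cdots Q_{i_k},\qquad W'=Q_{i_{k+1}}P_{j_{k+1}}\cdots Q_{i_1}.$$
Since $P[b']=P_{Z_0}P[b']P_{Z_0}$, its modulus is at most $\|P_{Z_0}WP_{j_k}\|_2\,\|W'P_{Z_0}\|_2$. Here
\begin{equation}\label{loss}
\|W'P_{Z_0}\|_2^2\le\|Q_{i_1}P_{Z_0}\|_2^2\le CL^d\delta^\beta=CL^{D+\theta\beta/2}.
\end{equation}

\emph{Step 2: the frequency rarely travels from $Z_0$ to $F_{j_k}$.} In the Fourier representation, $Q_i$ has the kernel $(2\pi)^{-d/2}\widehat\one_{ME_i}(\xi-\xi')$. The distance from $Z_n$ to the complement of $Z_{n+1}$ is at least $\rho=\delta K^{n+1}/2$. So by Proposition~\ref{gioev},
$$
\|P_{Z_n}Q_i(I-P_{Z_{n+1}})\|_2^2\le C|Z_n|\,L^d\int_{|h|>L\rho}|\widehat\one_{E_i}|^2\,dh\le CL^DK^{-\beta}.
$$
All the Fourier multipliers commute. Moving from left to right in $P_{Z_0}WP_{j_k}$, we may therefore insert $P_{Z_1},\dots,P_{Z_{k-1}}$ after the successive factors $Q_i$, with a total Hilbert--Schmidt error $O(L^{(D-\theta\beta)/2})$. The resulting product ends with $Q_{i_k}P_{Z_{k-1}}P_{j_k}$. Since $Z_{k-1}\subset(F_{j_1})_{\delta K^m}$, thinness gives
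$$
\|Q_{i_k}P_{Z_{k-1}}P_{j_k}\|_2^2\le CL^d(\delta K^m)^\gamma\le CL^{D-4m\theta+(m+1/2)\theta}\le CL^{D-\theta}.
$$
Thus $\|P_{Z_0}WP_{j_k}\|_2^2\le CL^{D-\theta\beta}$. Together with \eqref{loss}, this bounds the new trace by $CL^{D-\theta\beta/4}$.
\end{proof}

The passage from polynomials to all test functions follows the scheme of \cite{LSS}.

\begin{lemma}\label{closure}
Let $\Omega\in\cM_\beta$ and $\Gamma\in\cM_{\wt\beta}$. Suppose that for every polynomial test function
\begin{equation}\label{asymp}
\Phi_f(L\Omega,\Gamma)=\Lambda(L)\big(s_f(\ln L)+o(1)\big),\qquad L\to\infty,
\end{equation}
with an almost periodic $s_f$. Then the same is true for every test function. A period common to all the polynomial coefficients is a period of every $s_f$.
\end{lemma}
\begin{proof}
Let $|f|\le Cf_{2q}$ with $q\le1/2$, and let $\eps>0$. There is a continuous $u$ with compact support in $(0,1)$ such that $|f-u|\le\eps f_q$. Approximating $u/f_1$ uniformly by polynomials, we find a polynomial test function $p$ with $|f-p|\le2\eps f_q$. By Theorem~\ref{order}, $|\Phi_f-\Phi_p|\le C(q)\eps\Lambda$ for large $L$. An almost periodic function $s$ satisfies $\sup|s|=\limsup_{\tau\to\infty}|s(\tau)|$. Hence the functions $s_p$ converge uniformly as $\eps\to0$, and their limit is the required $s_f$.
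\end{proof}

\begin{theorem}\label{unequal}
Let $\Omega$ have a self-similar boundary of dimension $D=d-\beta$, and let $\Gamma\in\cM_{\wt\beta}$ with $\wt\beta>\beta$. Then for every test function $f$
$$
\Phi_f(L\Omega,\Gamma)=L^D\big(s_f(\ln L)+o(1)\big),\qquad L\to\infty .
$$
The function $s_f$ is almost periodic, and every element of $\Pi$ is a period of it.
\end{theorem}
\begin{proof}
By Lemmas~\ref{mink} and \ref{closure} we may assume that $f$ is a polynomial. Put $\Psi(M)=\|M\|^{-D}\Phi_f(MA,\Gamma)$. This function is continuous, because $Q_{MA}P_\Gamma$ depends continuously on $M$ in the Hilbert--Schmidt norm. It is $O(\|M\|^\beta)$ as $\|M\|\to0$, because $|\Phi_f|\le C\tr T$. By \eqref{sym}, Lemma~\ref{onecut} and Proposition~\ref{gioev}, for $\|M\|\ge1$,
$$
\|M\|^D(I-\cP)\Psi(M)=\Phi_f(MA,\Gamma)-\sum_i\Phi_f(MS_iA,\Gamma)=O\big(\Lambda_{\gamma,\wt\beta}(\|M\|)\big).
$$
Both $\gamma$ and $\wt\beta$ exceed $\beta$, so Lemma~\ref{renewal} applies to $\Psi$. For the same reason,
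$$\Phi_f(L\Omega,\Gamma)=\sum_a\Phi_f(LU_aA,\Gamma)+o(L^D).$$
If $N_a$ denotes the linear part of $U_a$, we obtain the claim with
$$s_f(\tau)=\sum_a\|N_a\|^Dg(e^\tau N_a).\qedhere$$
\end{proof}

\begin{theorem}\label{equal}
Let $\Omega$ and $\Gamma$ have self-similar boundaries of the same dimension $D$. Then for every test function $f$
$$
\Phi_f(L\Omega,\Gamma)=L^D\ln L\,\big(s_f(\ln L)+o(1)\big),\qquad L\to\infty .
$$
The function $s_f$ is almost periodic, and every element of $\Pi+\wt\Pi$ is a period of it. In particular, $s_f$ is constant if the two sets have incommensurable periods, or if one of the groups $\Pi$, $\wt\Pi$ is $\R$.
\end{theorem}
\begin{proof}
Again let $f$ be a polynomial, and take the same $\gamma>\beta$ for both sets. Put $\Psi(M)=\|M\|^{-D}\Phi_f(MA,\wt A)$ and $\zeta=(I-\cP)(I-\wt\cP)\Psi$. As before, $\Psi$ is continuous and is $O(\|M\|^\beta)$ near zero.

Write $A_0=G$ and $A_i=S_iA$, and similarly for $\wt A$. Abbreviate $\Phi_f(ME,F)$ to $[E,F]$. By \eqref{sym}, the function $z(M)=\|M\|^D\zeta(M)$ equals
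$$
z(M)=[A,\wt A]-\sum_{i\ge1}[A_i,\wt A]-\sum_{j\ge1}[A,\wt A_j]+\sum_{i,j\ge1}[A_i,\wt A_j].
$$
If the indices $i=0$ and $j=0$ are included, this expression is $O(\|M\|^{D-\eps})$ by Lemma~\ref{twocuts}. It differs from that full expression by
$$
\Big([G,\wt A]-\sum_{j\ge0}[G,\wt A_j]\Big)+\Big([A,\wt G]-\sum_{i\ge0}[A_i,\wt G]\Big)+[G,\wt G].
$$
Since $G,\wt G\in\cB_\gamma$, each of these three terms is $O(\Lambda_{\gamma,\gamma}(\|M\|))$ by Lemma~\ref{onecut} and Proposition~\ref{gioev}. So $\zeta$ decays like a power of $\|M\|$, and Lemma~\ref{double} applies.

Finally, cut $\Omega$ and then $\Gamma$ into their constituents by Lemma~\ref{onecut}. The errors, and the terms containing $G_0$ or $\wt G_0$, are $O(\Lambda_{\gamma,\beta}(L))=O(L^D)$. This gives the claim with
$$
s_f(\tau)=\sum_{a,b}\|N_a\|^D\|\wt N_b\|^D\,g^*\big(e^\tau\wt N_b^\tp N_a\big).
$$
A continuous function with a dense group of periods is constant.
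\end{proof}

\begin{remark}
Let $\Omega=A$, $\Gamma=\wt A$, let all the maps be homotheties with positive ratios, and let $f$ be a polynomial. Iterating the definition of $z$ gives exactly \eqref{tensor}. The operator $\wt\cP$ preserves the mean value of $\tau\mapsto g(e^\tau I)$. So when $\Pi+\wt\Pi$ is dense,
$$s_f=\frac1{\varkappa\wt\varkappa}\int_0^\infty z(LI)\,L^{-D-1}\,dL .$$
\end{remark}

We now compare the dependence on $f$ with that in \eqref{widom}.

\begin{theorem}\label{measure}
Under the conditions of Theorem~\ref{unequal} or Theorem~\ref{equal}, there are positive Radon measures $\nu_\tau$ on $(0,1)$ such that $s_f(\tau)=\int f\,d\nu_\tau$ for all test functions, and
\begin{equation}\label{moment}
\int f_q\,d\nu_\tau\le C\big(q^{-1}\ln(e/q)\big)^\beta,\qquad0<q\le1,\quad\tau\in\R .
\end{equation}
For a non-degenerate pair, $\int f_1\,d\nu_\tau\ge c$ for all $\tau$. No $\nu_\tau$ is a positive multiple of $dt/(t(1-t))$.
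\end{theorem}
\begin{proof}
The supremum and infimum of an almost periodic function equal its upper and lower limits at $+\infty$. So $s_f$ is determined by \eqref{asymp}, and $f\mapsto s_f(\tau)$ is linear and positive. By Theorem~\ref{order}, $s_{f_q}\le C\lambda_q^\beta$. The Riesz theorem gives $\nu_\tau$ on functions of compact support, and monotone convergence gives \eqref{moment}. The approximation $|f-u|\le\eps f_q$ from Lemma~\ref{closure} extends the representation to all test functions. The lower bound follows from part 3 of Proposition~\ref{gioev}. Finally, $\int_0^1f_q(t)\,dt/(t(1-t))\ge1/q$, which is incompatible with \eqref{moment} as $q\to0$, since $\beta<1$.
\end{proof}

\begin{remark}
Suppose that $\nu_\tau=\nu$ does not depend on $\tau$. Approximating an indicator from above and below, we see that the number of eigenvalues in $(t',t'')$, $0<t'<t''<1$, is $\Lambda(L)\big(\nu((t',t''))+o(1))$, provided that $t'$ and $t''$ are not atoms of $\nu$. This is the fractal form of the Landau--Widom law.
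\end{remark}

\begin{example}\label{cantor}
We show that the oscillations really occur. Let $d=1$, $0<r<1/4$,
$$S_1x=rx,\qquad S_2x=rx+1-r,\qquad G=[1/3,2/3].$$
The three parts of $A$ are at distance at least $h_0=1/3-r$ from one another. So $A$ is a block, with $D=\ln2/\ln(1/r)<1/2$ and $\Pi=\mathbb Z\ln r$. For $0<h<h_0$ we have $\omega_A(h)=h+2r\,\omega_A(h/r)$, and hence
$$\omega_A(h)+h=h^\beta\vartheta(\ln h)$$
with a positive continuous function $\vartheta$ of period $\ln(1/r)$. The distribution $\omega_A''$ is supported on the compact set $\partial A-\partial A$, whose dimension is at most $2D<1$. So $\omega_A$ is affine on some subinterval of $(0,h_0)$, and $\vartheta$ is not constant. It follows that
$$J_A(s)=\int_0^\infty\omega_A(h)h^{s-2}\,dh,\qquad D<\operatorname{Re}s<1,$$
continues meromorphically and has a pole at a non-real point $s_0$ with $\operatorname{Re}s_0=D$. In the same strip, \eqref{var} and Fubini's theorem give
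$$
2\pi\int_0^\infty(1-\cos k)k^{s-2}\,dk\cdot\int_0^\infty V(L)L^{-s-1}\,dL=J_\Omega(s)J_\Gamma(s).
$$
The first integral is holomorphic near $s_0$.

\paragraph{Case 1. $\Omega=A$, $\Gamma=[0,1]$.} Here $J_\Gamma(s)=1/(s(1-s))$, so the right side has a pole at $s_0$. If $s_{f_1}$ were constant, the left side would be $o(1/\eps)$ at $s=s_0+\eps$. Thus $s_{f_1}$ in Theorem~\ref{unequal} is not constant.

\paragraph{Case 2. $\Omega=\Gamma=A$.} The right side has a double pole, while a constant $s_{f_1}$ would make the left side $o(1/\eps^2)$. Thus $s_{f_1}$ in Theorem~\ref{equal} is not constant.

\paragraph{Case 3. Incommensurable periods.} Let $\Omega=A$, and let $\Gamma$ be built in the same way from three separated homotheties of ratio $3^{-1/D}$ and an interval in one of the gaps. The periods $D^{-1}\ln2$ and $D^{-1}\ln3$ are incommensurable, so every $s_f$ is constant.
\end{example}

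\section{Entanglement entropy asymptotics}

In the ground state of free fermions with Fermi sea $\Gamma$, the R\'enyi entanglement entropy of order $\alpha>0$ of the region $L\Omega$ is
$$
S_\alpha(L)=\Phi_{\eta_\alpha}(L\Omega,\Gamma),\qquad \eta_\alpha(t)=\frac{\ln\big(t^\alpha+(1-t)^\alpha\big)}{1-\alpha},
$$
see \cite{GK,LSS}. For $\alpha=1$ one takes the limit $\eta_1(t)=-t\ln t-(1-t)\ln(1-t)$, and $S_1=S$.

\begin{theorem}\label{entropy}
Let $\Omega\in\cB_\beta$ and $\Gamma\in\cB_{\wt\beta}$ be a non-degenerate pair.
\begin{enumerate}
\item For every $\alpha>1-\beta/d$, and in particular for $\alpha=1$,
$$S_\alpha(L)\asymp V(L)\asymp\Lambda(L),\qquad L\to\infty .$$
If $\Omega\in\cM_\beta$ and $\Gamma\in\cM_{\wt\beta}$, this holds for every $\alpha>0$.
\item Under the conditions of Theorem~\ref{unequal} or Theorem~\ref{equal}, for every $\alpha>0$,
$$S_\alpha(L)\sim\Lambda(L)\,s_{\eta_\alpha}(\ln L),\qquad L\to\infty .$$
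The coefficient is bounded away from zero and has the periods stated in those theorems. As $\alpha\to0$, it is $O\big((\alpha^{-1}\ln(1/\alpha))^\beta\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $0<q<\min\{\alpha,1\}$ we have $c(\alpha)f_1\le\eta_\alpha\le C(\alpha,q)f_q$. Part 1 therefore follows from Proposition~\ref{gioev} and Theorem~\ref{order}. Part 2 follows from Theorems~\ref{unequal}--\ref{measure} and the bound $\eta_\alpha\le4f_\alpha$, valid for $\alpha\le1/2$.
\end{proof}

Thus the lower bound of Gioev and Klich is the true order of the entropy. For smooth boundaries, \eqref{widom} makes the coefficient of $S_\alpha$ proportional to $1+1/\alpha$. By part 2, this law fails for every non-degenerate pair covered by Theorem~\ref{unequal} or Theorem~\ref{equal}.

\begin{example}\label{koch}
Identify $\R^2$ with $\mathbb C$, put $p=1/2+i\sqrt3/6$, and let
$$
S_1x=\frac x3,\qquad S_2x=\frac{1+e^{i\pi/3}x}3,\qquad S_3x=p+\frac{e^{-i\pi/3}x}3,\qquad S_4x=\frac{x+2}3 .
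$$
Let $O$ and $G$ be the open triangles with vertices $0,1,p$ and $1/3,2/3,p$. The triangles $G,S_1O,\dots,S_4O$ are disjoint and lie in $O$. So $A\subset O$ is a block with $\gamma=1$, $D=\log_34$ and $\Pi=\mathbb Z\ln3$. Up to a null set, the Koch snowflake $\Omega$ consists of an equilateral triangle and three copies of $A$ placed on its sides.

Let us check non-degeneracy. At level $n$ there are $4^n$ disjoint triangles of diameter $3^{-n}$, and $\Omega$ fills $3/5$ of each. Hence $\max_{|k|\le\rho}\omega_\Omega(k)\ge c\rho^\beta$ for $\rho\le1$. The function $\omega_\Omega$ is subadditive and invariant under rotation by $2\pi/3$. Every $k$ with $|k|\le K|h|$, $K\ge1$, is within $|h|$ of a sum of at most $CK$ vectors $\pm h$, $\pm e^{2\pi i/3}h$. So, for $K|h|\le1$,
$$c(K|h|)^\beta\le CK\omega_\Omega(h)+C|h|^\beta .$$
Fixing a large $K$ gives $\omega_\Omega(h)\ge c|h|^\beta$ for small $h$.

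Theorem~\ref{entropy} now gives
$$
S(L)\sim L^{\log_34}\,s(\ln L)\qquad\text{and}\qquad S(L)\sim L^{\log_34}\ln L\cdot s^*(\ln L).
$$
The first formula holds when one of the two sets is a snowflake and the other is a disc or a polygon. The second holds when both are snowflakes, in any relative position. The functions $s$ and $s^*$ are positive, continuous and $\ln3$-periodic.
\end{example}

\begin{remark}
Non-constancy of the coefficient has been proved here only for the variance in Example~\ref{cantor}. We do not know whether $s$ and $s^*$ in Example~\ref{koch} are non-constant, and we have no closed expression for the measures $\nu_\tau$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{LW} Landau H.~J., Widom H., \emph{Eigenvalue distribution of time and frequency limiting}, J. Math. Anal. Appl. {\bf 77} (1980), 469--481.

\bibitem{W} Widom H., \emph{On a class of integral operators with discontinuous symbol}, Toeplitz Centennial (Tel Aviv, 1981), Birkh\"auser, Basel, 1982, pp.~477--500.

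\bibitem{S1} Sobolev A.~V., \emph{Pseudo-differential operators with discontinuous symbols: Widom's conjecture}, Mem. Amer. Math. Soc. {\bf 222} (2013), no.~1043.

\bibitem{S2} Sobolev A.~V., \emph{Wiener--Hopf operators in higher dimensions: the Widom conjecture for piece-wise smooth domains}, Integral Equations Operator Theory {\bf 81} (2015), 435--449.

\bibitem{LSS} Leschke H., Sobolev A.~V., Spitzer W., \emph{Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof}, Phys. Rev. Lett. {\bf 112} (2014), 160403.

\bibitem{G} Gioev D., \emph{Szeg\H{o} limit theorem for operators with discontinuous symbols and applications to entanglement entropy}, Int. Math. Res. Not. (2006), Art. ID 95181.

\bibitem{GK} Gioev D., Klich I., \emph{Entanglement entropy of fermions in any dimension and the Widom conjecture}, Phys. Rev. Lett. {\bf 96} (2006), 100503.

\bibitem{FHM} Fannes M., Haegeman B., Mosonyi M., \emph{Entropy growth of shift-invariant states on a quantum spin chain}, J. Math. Phys. {\bf 44} (2003), 6005--6019.

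\bibitem{MRS} Marceca F., Romero J.~L., Speckbacher M., \emph{Eigenvalue estimates for Fourier concentration operators on two domains}, Arch. Ration. Mech. Anal. {\bf 248} (2024).

\bibitem{KL} Kulikov A., Dam Larsen M., \emph{Sharp estimates for eigenvalues of localization operators with applications to area laws}, arXiv:2603.23832.

\bibitem{HX} Hu X., Xi Y., \emph{Kuznecov formulas for domains with fractal boundary}, arXiv:2610.08487.

\bibitem{R} Rastegaev N.~V., \emph{On spectral asymptotics of the tensor product of operators with almost regular marginal asymptotics}, arXiv preprint, April 2018.

\bibitem{KNN} Karol' A., Nazarov A., Nikitin Ya., \emph{Small ball probabilities for Gaussian random fields and tensor products of compact operators}, Trans. Amer. Math. Soc. {\bf 360} (2008), 1443--1474.

\bibitem{KRD} Karnik S., Romberg J., Davenport M.~A., \emph{Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences}, Appl. Comput. Harmon. Anal. {\bf 55} (2021), 97--128.

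\bibitem{La} Lalley S.~P., \emph{The packing and covering functions of some self-similar fractals}, Indiana Univ. Math. J. {\bf 37} (1988), 699--709.

\bibitem{LV} Levitin M., Vassiliev D., \emph{Spectral asymptotics, renewal theorem, and the Berry conjecture for a class of fractals}, Proc. London Math. Soc. {\bf 72} (1996), 188--214.

\bibitem{BDGHU} Buraczewski D., Damek E., Guivarc'h Y., Hulanicki A., Urban R., \emph{Tail-homogeneity of stationary measures for some multidimensional stochastic recursions}, Probab. Theory Related Fields {\bf 145} (2009), 385--420.

\bibitem{K} Krengel U., \emph{Ergodic theorems}, de Gruyter, Berlin, 1985.

\end{thebibliography}
\end{document}
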